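\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\makeatletter
\let\c@subsection\c@equation
\makeatother
\numberwithin{equation}{section}

\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\Bicats}{\mathbf{Bicat}_{\mathrm{s}}}
\newcommand{\twocat}{\mathbf{2}\text{-}\mathbf{Cat}}
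\newcommand{\Nec}{\mathbf{Nec}}
\newcommand{\cSet}{[\Theta_2^{\mathrm{op}},\Set]}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\Sp}{\mathit{Sp}}

\title[Bicategories and $2$-truncated $2$-quasi-categories]{A short proof of the equivalence between bicategories and $2$-truncated $2$-quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell proved that Leinster's cellular nerve sends bicategories to $2$-quasi-categories, that it is a right Quillen equivalence from Lack's model category of bicategories to a Bousfield localisation of Ara's model category, and that the value of this nerve at a $2$-category is a fibrant replacement of the strict nerve. We give a short proof of these three theorems. It uses neither the model structure for enriched Segal categories nor the theory of Tamsamani $2$-categories. In their place we use a criterion for weak equivalences between possibly non-fibrant $\Theta_2$-sets, proved by a retract argument, and a strict $2$-category of necklaces, whose construction involves no coherence calculation.
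\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nerve construction identifies categories, up to equivalence, with the quasi-categories whose hom-spaces are homotopy discrete. One expects bicategories to sit in the same way inside any model for $(\infty,2)$-categories. For Ara's $2$-quasi-categories \cite{Ara}, which are certain presheaves on Joyal's category $\Theta_2$, the obvious candidate does not work, since the strict nerve $N_sA$ of a $2$-category $A$ need not be a $2$-quasi-category. Campbell \cite{Cam} showed that the right construction is Leinster's \emph{coherent nerve} \cite{Lei}. The elements of shape $\theta\in\Theta_2$ of the coherent nerve $NB$ of a bicategory $B$ are the normal pseudofunctors $\theta\lra B$. On the category of bicategories and strict morphisms, $N$ has a left adjoint:
\begin{equation}\label{adj}
\tau_b : \cSet \rightleftarrows \Bicats : N.
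\end{equation}
Call a $2$-quasi-category \emph{$2$-truncated} when all of its hom-quasi-categories are equivalent to nerves of categories. The goal of this paper is to give a simpler proof of the main results of \cite{Cam}, which are the following.

\begin{theorema}
With respect to the model structures of Ara and Lack, \eqref{adj} is a Quillen adjunction. In particular, $NB$ is a $2$-quasi-category for every bicategory $B$.
\end{theorema}

\begin{theoremb}
The $2$-quasi-categories weakly equivalent to coherent nerves of bicategories are exactly the $2$-truncated ones. These are the fibrant objects of the Bousfield localisation of Ara's model structure at $\partial\Theta_2[1;3]\lra\Theta_2[1;3]$, and after this localisation \eqref{adj} is a Quillen equivalence.
\end{theoremb}

\begin{theoremc}
The inclusion $N_sA\lra NA$ is a weak equivalence of Ara's model structure for any $2$-category $A$.
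\end{theoremc}

The proof in \cite{Cam} begins by showing that $N$ is fully faithful and is determined by its low-dimensional part, and derives Theorem A from this. For Theorem B, it passes from a $2$-quasi-category to a Tamsamani $2$-category and then to a bicategory, using \cite{Tam,LP}, and it characterises the equivalences of $2$-quasi-categories by comparing several models for hom-spaces. For Theorem C, it establishes a further Quillen equivalence with the model category of enriched Segal categories of \cite{Sim}. We know of no simpler proof in the literature. Moser, Ozornova and Rovelli \cite{MOR} describe the image of the nerve in many models at once, but start from results of \cite{Cam} and from the equivalences between those models. Brittes \cite{Bri} extends the localised model structure to $n$-quasi-categories.

Our proof has three steps.
\begin{enumerate}[leftmargin=*]
\item A morphism from the \emph{strict} nerve $N_sA$ to the \emph{coherent} nerve $NB$ is, almost by definition, a normal pseudofunctor $A\lra B$. This is enough for Theorem A, so that full fidelity of $N$ is not needed.
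\item Strict nerves and $2$-quasi-categories satisfy a common Segal condition. A morphism between $\Theta_2$-sets satisfying this condition is a weak equivalence as soon as it is bijective on objects and an equivalence on homs (Theorem \ref{recog}). The reason is that it is then a retract, up to homotopy, of a levelwise weak equivalence of simplicial presheaves. Theorem C is a special case.
\item The necklaces in a $\Theta_2$-set $X$ form a strict $2$-category $PX$ under concatenation, and there is a comparison morphism $X\lra NPX$. Its coherence conditions are images of equations in preorders, and so hold automatically. The criterion of step (2), applied to this morphism, gives Theorem B.
\end{enumerate}

Several ingredients are borrowed. From \cite{Cam} we keep the plan of proving Theorem A by testing $\tau_b$ on generators, the Reedy argument of Proposition \ref{segalex}, and the use of suspension in Lemmas \ref{vlemma} and \ref{local}; we prove all of these here. The functor $V$ of \S\ref{secsegal} is Rezk's \cite{Rez}, and the bar construction used there is a standard resolution (cf.\ \cite{Dug}). The use of necklaces for rigidification is due to Dugger and Spivak \cite{DS}, and $P$ is a $2$-categorical variant of their functor $\mathfrak{C}^{\mathrm{nec}}$. Their method was extended to higher categories in \cite{Gin,MRR}, and Lemma \ref{homs} is an analogue, for an object that is already Segal, of the Segalification formula of Barkan and Steinebrunner \cite{BS}. No theorem about necklaces is assumed. We do not reprove those auxiliary results of \cite{Cam} that our argument bypasses, nor the applications in its \S\S8, 9 and 11 to Rezk's model, tricategories and quasi-categories.

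The paper is organised as follows. In \S\ref{secprelim} we fix notation and state the results that we quote. We prove Theorem A in \S\ref{secadj} and Theorem C in \S\ref{secsegal}. The first assertion of Theorem B is proved in \S\ref{secnec}, and the rest in \S\ref{secequiv}, where we also recover the remaining properties of the adjunction \eqref{adj} and the full fidelity of $N$.

\section{$\Theta_2$-sets and bicategories}\label{secprelim}

In this section, we collect the definitions and the external results on which the proof depends. We identify each category with its simplicial nerve.

\subsection{$\Theta_2$-sets}
For $n\geq0$ and $\bm m=(m_1,\dots,m_n)$, the $2$-category $[n;\bm m]$ has objects $0,\dots,n$. Its hom-category from $i$ to $j$ is the poset $[m_{i+1}]\times\dots\times[m_j]$ if $i\leq j$, and is empty otherwise. It is free on a $2$-graph having a string of $m_i$ consecutive $2$-cells between the objects $i-1$ and $i$. These $2$-categories span the full subcategory $\Theta_2$ of $\twocat$, and a \emph{$\Theta_2$-set} is a presheaf on $\Theta_2$. Its elements of shapes $[0]$ and $[1;0]$ are its \emph{objects} and \emph{edges}; they form a reflexive graph. We write $\Theta_2[\theta]$ for the presheaf represented by $\theta$, and $I[\theta]\subseteq\Theta_2[\theta]$ for its \emph{spine}, which is glued from copies of $\Theta_2[0]$, $\Theta_2[1;0]$ and $\Theta_2[1;1]$ according to the generating $2$-graph of $\theta$.

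Both $\Delta$ and $\Theta_2$ are regular skeletal Reedy categories (see \cite{Ara,BR}). Thus every presheaf on either is built from $\emptyset$ by a transfinite sequence of attachments of representables along their boundaries, and the boundary of a representable is built from representables of lower degree.

\begin{lemma}[cell induction]\label{cell}
Let $F$ and $G$ be functors from simplicial sets, or from $\Theta_2$-sets, to a model category. Suppose that they preserve connected colimits, take cofibrant values, and send monomorphisms to cofibrations. If a natural transformation $F\lra G$ is a weak equivalence at $\emptyset$ and at the representables, then it is a weak equivalence everywhere.
\end{lemma}
\begin{proof}
Among cofibrant objects, pushouts along cofibrations and transfinite composites of cofibrations respect weak equivalences \cite[Lemma 5.2.6, Corollary 5.1.6]{Hov}. The claim follows first for the boundaries, by induction on degree, and then for all presheaves.
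\end{proof}

\subsection{Quasi-categories}\label{joyal}
Let $E^k$ be the contractible groupoid with objects $0,\dots,k$, and let $\ho$ be the left adjoint of the inclusion of categories into simplicial sets. The functor $\ho$ preserves finite products and sends weak categorical equivalences to equivalences. We use three further facts about Joyal's model structure.
\begin{enumerate}[(a),leftmargin=*]
\item A left adjoint from simplicial sets to a model category is left Quillen if it sends monomorphisms to cofibrations, and sends the spine inclusions $I[m]\lra\Delta[m]$ and the morphism $E^1\lra\Delta[0]$ to weak equivalences (see \cite[Lemma 3.5, Proposition 7.15]{JT}).
\item The functor $\Hom(E^\bullet\times\Delta[m],-)$ sends equivalences of quasi-categories to homotopy equivalences of Kan complexes, since $E^\bullet\times\Delta[m]$ is a cosimplicial resolution of $\Delta[m]$ (see \cite[\S1]{JT}).
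\item A quasi-category $K$ is equivalent to a category if and only if $K\lra\ho K$ is an equivalence, if and only if $K$ is local with respect to $\partial\Delta[3]\lra\Delta[3]$ \cite[\S3]{CL}.
\end{enumerate}

\subsection{Ara's model structure}\label{ara}
The \emph{strict nerve} of a $2$-category $A$ is given by $(N_sA)_\theta=\twocat(\theta,A)$. Let $\mathbb I$ be $E^1$ regarded as a locally discrete $2$-category, let $\mathbb I_2$ be the $2$-category generated by one invertible $2$-cell, and put $J=N_s\mathbb I$. A class of morphisms of $\Theta_2$-sets is a \emph{localiser} if it has the two-out-of-three property, it contains the trivial fibrations (the morphisms with the right lifting property against monomorphisms), and its monomorphisms are closed under pushout and transfinite composition.

In Ara's model structure \cite[\S5]{Ara}, the cofibrations are the monomorphisms. The weak equivalences form the least localiser that contains the spine inclusions and the strict nerve $j_2$ of the bijective-on-objects $2$-functor $\mathbb I_2\lra[1;0]$. The fibrant objects are the \emph{$2$-quasi-categories}.

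\subsection{Simplicial completion}\label{completion}
A presheaf $Z$ on $\Theta_2\times\Delta$ has \emph{rows} $Z_k$, which are $\Theta_2$-sets, and \emph{columns} $Z_\theta$, which are simplicial sets. We regard a $\Theta_2$-set as such a presheaf, constant in $k$. These presheaves carry a model structure whose weak equivalences, which we call \emph{total equivalences}, have the following properties.
\begin{enumerate}[(a),leftmargin=*]
\item A morphism that is a weak equivalence on every row, or a weak homotopy equivalence on every column, is a total equivalence.
\item A morphism of $\Theta_2$-sets that is a total equivalence is a weak equivalence.
\end{enumerate}
This is a general result of Cisinski \cite{Cis}, valid for any localiser generated by a set over any regular skeletal Reedy category; see \cite[Propositions 2.18--2.20]{Ara}.

\subsection{Bicategories}\label{lack}
A pseudofunctor $F$ has invertible constraints $\varphi_{g,f}\colon Fg.Ff\Rightarrow F(gf)$ and $\varphi_a\colon 1_{Fa}\Rightarrow F1_a$. It is \emph{normal} if the latter are identities, and \emph{strict} if all are. The normal and the strict pseudofunctors are the morphisms of the categories $\Bicat$ and $\Bicats$ respectively. Given an invertible $2$-cell $c_f\colon Ff\Rightarrow F'f$ for each $1$-cell $f$, the \emph{conjugate} of $F$ by $c$ is the pseudofunctor $F'$ defined, for $\alpha\colon f\Rightarrow h$, by
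\[
F'\alpha=c_h\circ F\alpha\circ c_f^{-1},\qquad
\varphi'_{g,f}=c_{gf}\circ\varphi_{g,f}\circ(c_g*c_f)^{-1},\qquad
\varphi'_a=c_{1_a}\circ\varphi_a .
\]

In Lack's model structure on $\Bicats$ \cite{Lac}, the weak equivalences are the biequivalences, and the fibrations are the morphisms along which equivalences and invertible $2$-cells can be lifted. Every object is fibrant. The trivial fibrations are the morphisms that are surjective on objects and are surjective equivalences on hom-categories. We use the coherence theorem in the following form: the inclusion $\twocat\lra\Bicats$ has a left adjoint $L$, and the unit $C\lra LC$ is a biequivalence whenever $C$ is cofibrant \cite[Lemma 10]{Lac}. The next lemma is also standard.

\begin{lemma}\label{classifier}
The inclusion $\Bicats\lra\Bicat$ has a left adjoint $Q$, and each counit $\varepsilon\colon QA\lra A$ is a biequivalence.
\end{lemma}
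\begin{proof}
Let $QA$ have the objects of $A$. Its $1$-cells are the nonempty bracketed words $w$ of composable $1$-cells of $A$, composed formally, and its identities are the one-letter words $(1_a)$. Let $\varepsilon w$ be the value of $w$ in $A$. Lift the $2$-cells and the remaining structure from $A$, so that $\varepsilon$ is strict and locally fully faithful. Then $\varepsilon$ is a biequivalence, and the one-letter words define a normal pseudofunctor $\eta\colon A\lra QA$ with $\varepsilon\eta=1$.

Given a normal pseudofunctor $F\colon A\lra B$, let $\overline Fw$ be obtained by applying $F$ to each letter and evaluating in $B$. Define $\psi_w\colon\overline Fw\Rightarrow F\varepsilon w$ by $\psi_{(f)}=1$ and $\psi_{vw}=\varphi_{\varepsilon v,\varepsilon w}\circ(\psi_v*\psi_w)$. By this formula, the conjugate $\overline F$ of $F\varepsilon$ by $\psi^{-1}$ is strict and satisfies $\overline F\eta=F$. It is the only such strict morphism, because $QA$ is generated by the image of $\eta$ together with the constraints of $\eta$ and their inverses.
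\end{proof}

\subsection{The coherent nerve}
The \emph{coherent nerve} of a bicategory $B$ is given by $(NB)_\theta=\Bicat(\theta,B)\cong\Bicats(Q\theta,B)$. The left adjoint $\tau_b$ in \eqref{adj} is the cocontinuous extension of $\theta\mapsto Q\theta$. The constraints of a normal pseudofunctor $[1;m]\lra B$ are forced by the unit axioms, so it amounts to a pair of objects $x,y$ and a functor $[m]\lra B(x,y)$.

\section{The Quillen adjunction}\label{secadj}

In this section, we prove Theorem A. We first compute $\tau_b$ on strict nerves.

\begin{lemma}\label{mixed}
Let $A$ be a $2$-category and $B$ a bicategory. Sending $F$ to the restriction of $NF$ gives a bijection $\Bicat(A,B)\cong\Hom(N_sA,NB)$. Consequently, the transpose $\tau_bN_sA\lra A$ of the inclusion $N_sA\lra NA$ is a biequivalence.
\end{lemma}
\begin{proof}
A morphism $u\colon N_sA\lra NB$ assigns a normal pseudofunctor $u(z)\colon\theta\lra B$ to each $2$-functor $z\colon\theta\lra A$, naturally in $\theta$. The objects, $1$-cells, $2$-cells and composable pairs of $1$-cells of $A$ are the $2$-functors from $[0]$, $[1;0]$, $[1;1]$ and $[2;0,0]$. At these four shapes, $u$ therefore supplies the data of a normal pseudofunctor $F$. By naturality, $u(z)=Fz$ for every $z$, and this equation determines $F$. Each instance of an axiom for $F$ is an instance of the same axiom for some $u(z)$: use the shapes $[0]$ and $[1;0]$ for identities and the unit axioms, $[1;2]$ for vertical composition, $[2;1,1]$ for naturality of the constraints, and $[3;0,0,0]$ for associativity. This proves the bijection.

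By the Yoneda lemma, the bijection identifies $\tau_bN_sA\lra A$ with $\varepsilon\colon QA\lra A$.
\end{proof}

\begin{lemma}\label{trivfib}
The functor $N\colon\Bicats\lra\cSet$ preserves trivial fibrations. Hence $\tau_b$ preserves cofibrations.
\end{lemma}
\begin{proof}
Let $p\colon A\lra B$ be a trivial fibration, and consider a lifting problem of a monomorphism $X\subseteq Y$ against $Np$. Since $p$ is surjective on objects and locally surjective on $1$-cells, we can choose a solution on underlying reflexive graphs. Each element of $Y_\theta$ now gives a normal pseudofunctor $\theta\lra B$, together with a lift to $A$ of its action on objects and $1$-cells. As $p$ is strict and locally fully faithful, the $2$-cells and constraints lift uniquely, and the axioms are reflected. We obtain functions $Y_\theta\lra(NA)_\theta$. By uniqueness, they are natural in $\theta$ and extend the given morphism on $X$.
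\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathsf W$ be the class of morphisms that $\tau_b$ sends to biequivalences. By Lemma \ref{trivfib}, it is enough to show that $\mathsf W$ is a localiser containing $j_2$ and the spine inclusions.

By Lemma \ref{mixed}, $\mathsf W$ contains the strict nerve of any $2$-functor that is a biequivalence. So it contains $j_2$, and also the projections from $J\times\Theta_2[\theta]=N_s(\mathbb I\times\theta)$ to $\Theta_2[\theta]$.

For a $2$-category $A$, a morphism $I[\theta]\lra NA$ is a morphism from the generating $2$-graph of $\theta$ to $A$, that is, a $2$-functor $\theta\lra A$. Hence the composite
\[
\tau_bI[\theta]\lra\tau_b\Theta_2[\theta]\lra\theta
\]
is the unit of the reflection $L$ at the cofibrant bicategory $\tau_bI[\theta]$, and is a biequivalence by \S\ref{lack}. Its second factor is a biequivalence by Lemma \ref{mixed}, so the spine inclusions lie in $\mathsf W$.

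The class $\mathsf W$ has the two-out-of-three property. Its monomorphisms are those that $\tau_b$ sends to trivial cofibrations, so they are closed under pushout and transfinite composition. Finally, let $p\colon X\lra Y$ be a trivial fibration. Lifting gives a section $s$ of $p$ and a homotopy $J\times X\lra X$ from $1_X$ to $sp$. The projection $J\times X\lra X$ lies in $\mathsf W$ by Lemma \ref{cell}, so $sp\in\mathsf W$ by the two-out-of-three property. Since $p$ is a retract of $sp$, we have $p\in\mathsf W$.

Thus $N$ is right Quillen, and $NB$ is fibrant because $B$ is.
\end{proof}

\section{Segal $\Theta_2$-sets}\label{secsegal}

The goal of this section is a criterion for weak equivalences (Theorem \ref{recog}) that applies both to $2$-quasi-categories and to strict nerves. To state it, we allow the homs of the objects of $\Theta_2$ to be built from arbitrary simplicial sets.

\subsection{The functor $V$}
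For a list $\bm K=(K_1,\dots,K_n)$ of simplicial sets, let $[n;\bm K]$ be the simplicial category with objects $0,\dots,n$ and with homs $K_{i+1}\times\dots\times K_j$ for $i\leq j$, the other homs being empty. Let $V[n;\bm K]$ be the $\Theta_2$-set whose elements of shape $\theta$ are the simplicial functors $\theta\lra[n;\bm K]$. Explicitly,
\begin{equation}\label{formula}
V[n;\bm K]_{[q;\bm p]}=\sum_{\phi\colon[q]\to[n]}\ \prod_{i=1}^q\ \prod_{\phi(i-1)<j\leq\phi(i)}(K_j)_{p_i}.
\end{equation}
When $K_j=\Delta[m_j]$ for all $j$, this is $\Theta_2[n;\bm m]$. Put $\Sigma K=V[1;K]$. The summands with $\phi(q)\leq\phi(0)+1$ form the \emph{horizontal spine}
\[
\Sp[n;\bm K]=\Sigma K_1\vee\dots\vee\Sigma K_n\subseteq V[n;\bm K],
\]
in which the $\Sigma K_j$ are glued end to end. Each $K_j$ occurs at most once in each summand of \eqref{formula}. Hence $V$ and $\Sp$ preserve monomorphisms and connected colimits in each variable. If $K_j$ is empty, then each of them splits as the sum of its values on the lists before and after $K_j$.

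Since $\Sigma\emptyset$ consists of two points, $\Sigma$ is a cocontinuous functor to bi-pointed $\Theta_2$-sets. Its right adjoint sends $(X,x,y)$ to the \emph{hom} $X(x,y)$, whose $m$-simplices are the elements of $X_{[1;m]}$ with endpoints $x$ and $y$. The homs of $N_sA$ and of $NB$ are the hom-categories of $A$ and of $B$.

\begin{lemma}\label{vlemma}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The functor $\Sigma$ is left Quillen from Joyal's model structure to bi-pointed $\Theta_2$-sets.
\item Each inclusion $\Sp[n;\bm K]\lra V[n;\bm K]$ is a weak equivalence.
\item The functor $V[n;-]$ sends lists of weak categorical equivalences to weak equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functor $\Sigma$ sends spine inclusions to spine inclusions and $E^1\lra\Delta[0]$ to $j_2$, so \S\ref{joyal}(a) applies.

(ii) Suppose first that $K_j=\Delta[m_j]$ for all $j$. Then $I[n;\bm m]\lra\Sp[n;\bm K]$ is a composite of pushouts of the spine inclusions $I[1;m_j]\lra\Theta_2[1;m_j]$, and the claim follows by the two-out-of-three property. By taking sums, it holds whenever each $K_j$ is a simplex or empty. Now apply Lemma \ref{cell} to one variable at a time.

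(iii) This holds for $\Sp[n;-]$ by (i) and gluing, and hence for $V[n;-]$ by (ii).
\end{proof}

A cosimplicial simplicial set $K^\bullet$ is \emph{unaugmentable} if the equaliser of the two cofaces $K^0\rightrightarrows K^1$ is empty. The examples that we need are $\Delta[\bullet]$ and $E^\bullet\times\Delta[m]$.

\begin{definition}
A $\Theta_2$-set $X$ is \emph{Segal} if its homs are quasi-categories and, for every list $\bm K^\bullet=(K_1^\bullet,\dots,K_n^\bullet)$ of unaugmentable cosimplicial simplicial sets, the restriction
\begin{equation}\label{segalmap}
\Hom(V[n;\bm K^\bullet],X)\lra\Hom(\Sp[n;\bm K^\bullet],X)
=\sum_{x_0,\dots,x_n}\ \prod_{j=1}^n\Hom\big(K_j^\bullet,X(x_{j-1},x_j)\big)
\end{equation}
is a trivial fibration of simplicial sets.
\end{definition}

\begin{proposition}\label{segalex}
Strict nerves of $2$-categories are Segal, and so are $2$-quasi-categories.
\end{proposition}
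\begin{proof}
The homs of $N_sA$ are categories. The restriction $\Hom(V[n;\bm K],N_sA)\lra\Hom(\Sp[n;\bm K],N_sA)$ is bijective when the $K_j$ are simplices, by the freeness of $[n;\bm m]$, and hence when each is a simplex or empty. By Lemma \ref{cell}, applied to $\Set^{\mathrm{op}}$ with the isomorphisms as weak equivalences, it is bijective for all $\bm K$. So \eqref{segalmap} is an isomorphism for $N_sA$.

Let $X$ be a $2$-quasi-category. Its homs are quasi-categories by Lemma \ref{vlemma}(i). To lift $\partial\Delta[k]\lra\Delta[k]$ against \eqref{segalmap} is to extend a morphism into $X$ along the $k$th relative latching map of $i\colon\Sp[n;\bm K^\bullet]\lra V[n;\bm K^\bullet]$. The relative latching maps of a Reedy trivial cofibration are trivial cofibrations \cite[Theorem 15.3.15]{Hir}. So, by Lemma \ref{vlemma}(ii), we need only show that $i$ is a Reedy cofibration.

An injection of cosimplicial sets has injective relative latching maps if it is bijective on the equalisers of the first two cofaces \cite[Theorem 15.9.9]{Hir}. In \eqref{formula}, the cofaces preserve the index $\phi$. A summand with $\phi$ non-constant has a factor coming from some $K_j$, and so contributes nothing to the equaliser. The summands with $\phi$ constant lie in the horizontal spine. Hence the condition holds at every object of $\Theta_2$.
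\end{proof}

\begin{theorem}\label{recog}
Let $f\colon X\lra Y$ be a morphism of Segal $\Theta_2$-sets. If $f$ is bijective on objects and an equivalence on each hom, then $f$ is a weak equivalence.
\end{theorem}
\begin{proof}
For $\theta=[n;\bm m]$ and $k\geq0$, put
\[
D(\theta,k)=V\big[n;E^k\times\Delta[m_1],\dots,E^k\times\Delta[m_n]\big].
\]
This is a functor $D\colon\Theta_2\times\Delta\lra\cSet$. Indeed, a morphism $[n;\bm m]\lra[q;\bm p]$ consists of a morphism $\phi\colon[n]\lra[q]$ and morphisms $a_{ij}\colon[m_i]\lra[p_j]$ for $\phi(i-1)<j\leq\phi(i)$, and it acts through the simplicial functor with the same $\phi$ and with components $E^k\times a_{ij}$. The natural projection $\pi\colon D(\theta,k)\lra D(\theta,0)=\Theta_2[\theta]$ is a weak equivalence by Lemma \ref{vlemma}(iii).

Define a presheaf $\widetilde X$ on $\Theta_2\times\Delta$ by $\widetilde X_{\theta,k}=\Hom(D(\theta,k),X)$. The projection $\pi$ induces a natural morphism $X\lra\widetilde X$. The column $\widetilde X_\theta$ is the domain of \eqref{segalmap} for $K_j^\bullet=E^\bullet\times\Delta[m_j]$. By the hypotheses and \S\ref{joyal}(b), $f$ induces a homotopy equivalence between the codomains of \eqref{segalmap} for $X$ and for $Y$. Therefore $\widetilde f\colon\widetilde X\lra\widetilde Y$ is a weak homotopy equivalence on each column, and so is a total equivalence. We show that $f$ is a retract of $\widetilde f$ in the homotopy category of \S\ref{completion}.

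For a presheaf $Z$ on $\Theta_2\times\Delta$, form the bar constructions $HZ$ and $H'Z$, whose rows are
\[
(HZ)_r=\sum_{c_0\to\dots\to c_r\to Z}D(c_0),\qquad\qquad
(H'Z)_r=\sum_{c_0\to\dots\to c_r\to Z}\Theta_2[\theta_0],
\]
where $c_i=(\theta_i,k_i)\in\Theta_2\times\Delta$. The morphism $HZ\lra H'Z$ induced by $\pi$ is a weak equivalence on each row. The column $(H'Z)_\theta$ is the nerve of the category of triples $(u\colon\theta\to\theta',\,k,\,z\in Z_{\theta',k})$. The functor $(u,k,z)\mapsto(k,z\cdot u)$ from this category to the category of simplices of $Z_\theta$ is right adjoint to $(k,z)\mapsto(1_\theta,k,z)$, and so is a weak homotopy equivalence. So is the last vertex map from that category of simplices to $Z_\theta$ \cite[Theorem 18.9.3]{Hir}. Their composite is natural in $\theta$ and $Z$. We thus have a natural total equivalence
\[
e_Z\colon HZ\lra H'Z\lra Z.
\]
In particular, $H\widetilde f$ is a total equivalence.

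A morphism $c_0\lra\widetilde X$ is a morphism $D(c_0)\lra X$, so evaluation defines a natural morphism $H\widetilde X\lra X$. Consider the commutative diagram
\[
\xymatrix{
HX\ar[r]\ar[d]_-{Hf} & H\widetilde X\ar[r]\ar[d]^-{H\widetilde f} & X\ar[d]^-{f}\\
HY\ar[r] & H\widetilde Y\ar[r] & Y.
}
\]
On a summand of $HX$ for which $c_0\lra X$ is the element $x\colon\Theta_2[\theta_0]\lra X$, both the top composite and $e_X$ are given by $x\pi$. So the top composite is $e_X$, and likewise the bottom composite is $e_Y$. In the homotopy category, $f$ is therefore a retract of the isomorphism $H\widetilde f$. Hence $f$ is a total equivalence, and so a weak equivalence by \S\ref{completion}(b).
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A and Proposition \ref{segalex}, both $N_sA$ and $NA$ are Segal. The inclusion is the identity on objects and on homs, so Theorem \ref{recog} applies.
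\end{proof}

\section{The necklace $2$-category of a $\Theta_2$-set}\label{secnec}

In this section, we associate to each $\Theta_2$-set $X$ a $2$-category $PX$ and a morphism $X\lra NPX$, and prove that the latter is a weak equivalence when $X$ is a $2$-truncated $2$-quasi-category.

\subsection{Necklaces}
A \emph{necklace} is a simplicial subset $T=\Delta[n_1]\vee\dots\vee\Delta[n_r]$ of a simplex $\overline T=\Delta[n_1+\dots+n_r]$, made of faces placed end to end. Necklaces, with the simplicial maps that preserve the first and last vertices, form a small category $\Nec$. It is strict monoidal under concatenation $\vee$, with unit $\Delta[0]$. A morphism of necklaces is monotone on vertices, so $T\mapsto\overline T$ is an endofunctor of $\Nec$. The inclusion and the long edge are natural morphisms
\begin{equation}\label{zigzag}
T\lra\overline T\longleftarrow\Delta[1].
\end{equation}

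Let $x$ and $y$ be objects of a $\Theta_2$-set $X$. For each $k$ there is a simplicial set $[n]\mapsto X_{[n;k,\dots,k]}$, whose vertices are the objects of $X$. The maps from $T$ to this simplicial set with endpoints $x$ and $y$ are the $k$-simplices of a simplicial set $X_T(x,y)$. It is contravariant in $T$, and
\begin{equation}\label{concat}
X_{\Delta[1]}(x,y)=X(x,y),\qquad X_{T\vee U}(x,z)=\sum_yX_T(x,y)\times X_U(y,z).
\end{equation}

\subsection{The $2$-category $PX$}
Let $\Gamma(x,y)$ be the Grothendieck construction of the functor $T\mapsto\ho X_T(x,y)$. Its objects are the pairs $(T,t)$ with $t$ an object of $\ho X_T(x,y)$. A morphism $(T,t)\lra(T',t')$ is a pair $(\alpha\colon T\to T',\,u\colon t\to\alpha^*t')$, which we call \emph{marked} if $u$ is invertible. Since $\ho$ preserves finite products, concatenation gives functors $\Gamma(x,y)\times\Gamma(y,z)\lra\Gamma(x,z)$. They are strictly associative, have the objects $(\Delta[0],x)$ as strict units, and preserve marked morphisms.

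Let $PX(x,y)$ be the localisation of $\Gamma(x,y)$ at the marked morphisms. Localisation at classes containing the identities commutes with finite products of categories, so these are the hom-categories of a $2$-category $PX$ with the same objects as $X$. The fibre over $\Delta[1]$ gives a functor
\[
\iota\colon\ho X(x,y)\lra PX(x,y).
\]
Writing $1_x$ for the degenerate edge at $x$, the morphism $\Delta[1]\lra\Delta[0]$ gives an invertible $2$-cell $\nu_x$ from $\iota(1_x)$ to the identity $1$-cell of $x$. The construction $P$ is a functor $\cSet\lra\twocat$, and $\iota$ and $\nu$ are natural in $X$.

\begin{lemma}\label{homs}
If $X$ is Segal, then each functor $\iota\colon\ho X(x,y)\lra PX(x,y)$ is an equivalence.
\end{lemma}
\begin{proof}
Taking every $K_j^\bullet$ to be $\Delta[\bullet]$ in \eqref{segalmap}, we see that $X_{\Delta[n]}(x,y)\lra X_{I[n]}(x,y)$ is a trivial fibration. By \eqref{concat}, so is $X_T(x,y)\lra X_{I[n]}(x,y)$ for any necklace $T$ with $\overline T=\Delta[n]$. Hence $\ho X_{\overline T}(x,y)\lra\ho X_T(x,y)$ is an equivalence.

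Let $\overline\Gamma$ be the Grothendieck construction of $T\mapsto\ho X_{\overline T}(x,y)$, marked in the same way. The functor $\overline\Gamma\lra\Gamma(x,y)$ is then an equivalence that preserves and reflects marked morphisms, so it induces an equivalence of localisations. It is the identity on the fibre over $\Delta[1]$. It remains to show that the inclusion $\overline\iota\colon\ho X(x,y)\lra\overline\Gamma$ of this fibre becomes an equivalence after localisation.

Restriction to the long edge defines a functor $\ell\colon\overline\Gamma\lra\ho X(x,y)$, which inverts the marked morphisms and satisfies $\ell\,\overline\iota=1$. By \eqref{zigzag}, there are natural marked morphisms
\[
(T,t)\lra(\overline T,t)\longleftarrow\overline\iota\,\ell(T,t)
\]
in $\overline\Gamma$. So $\overline\iota\,\ell$ is isomorphic to the identity after localisation.
\end{proof}

\begin{proposition}\label{compare}
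For each $\Theta_2$-set $X$, there is a morphism $\rho\colon X\lra NPX$ which is the identity on objects, and whose action on each hom is the composite of $X(x,y)\lra\ho X(x,y)$ with a functor isomorphic to $\iota$.
\end{proposition}
\begin{proof}
Write $P\theta$ for $P\Theta_2[\theta]$. Since $\Theta_2[\theta]=N_s\theta$ is Segal, Lemma \ref{homs} shows that $P\theta(i,j)$ is equivalent to the poset $\theta(i,j)$. Hence \emph{any two parallel $2$-cells of $P\theta$ are equal}. A composable pair of $1$-cells $f,g$ of $\theta$ spans an element of shape $[2;0,0]$. The morphisms $\Delta[1]\vee\Delta[1]\lra\Delta[2]\longleftarrow\Delta[1]$ then give an invertible $2$-cell $\iota g.\iota f\Rightarrow\iota(gf)$. With these composition constraints and the unit constraints $\nu_i^{-1}$, the functors $\iota$ form a pseudofunctor $\iota_\theta\colon\theta\lra P\theta$, natural in $\theta$. Indeed, the axioms, and the naturality of the constraints in $\theta$, are equations between parallel $2$-cells.

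An element $z\colon\Theta_2[\theta]\lra X$ thus determines a pseudofunctor $Pz\circ\iota_\theta\colon\theta\lra PX$, compatibly with the action of $\Theta_2$. It remains to make these normal. For an edge $e$ of $X$, let $c_e$ be $\nu_x$ if $e=1_x$, and the identity of $\iota e$ if $e$ is non-degenerate. Define $\rho(z)$ to be the conjugate of $Pz\circ\iota_\theta$ by the $2$-cells $c_{z(f)}$, where $f$ runs over the $1$-cells of $\theta$. Its unit constraints are $\nu_{z(i)}\circ\nu_{z(i)}^{-1}=1$, so it is normal. Since $c_{z(f)}$ depends only on the edge $z(f)$ of $X$, the assignment $\rho$ is still compatible with the action of $\Theta_2$.

By naturality of $\iota$, the morphism $\rho$ sends an $m$-simplex of $X(x,y)$ to the induced functor $[m]\lra\ho X(x,y)$ followed by the conjugate of $\iota$ by $c$, as required.
\end{proof}

\begin{theorem}\label{image}
A $2$-quasi-category $X$ is $2$-truncated precisely when it is weakly equivalent to $NB$ for some bicategory $B$. In that case, $\rho\colon X\lra NPX$ is a weak equivalence.
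\end{theorem}
\begin{proof}
Suppose that $X$ is $2$-truncated. By \S\ref{joyal}(c), Lemma \ref{homs} and Proposition \ref{compare}, $\rho$ is bijective on objects and an equivalence on homs. Its domain and codomain are $2$-quasi-categories, so it is a weak equivalence by Theorem \ref{recog}.

Conversely, suppose that $X$ is weakly equivalent to $NB$. As both are fibrant and cofibrant, there is a weak equivalence $f\colon X\lra NB$. By Lemma \ref{vlemma}(i), it induces equivalences $X(x,y)\lra B(fx,fy)$.
\end{proof}

\section{Bicategories vs $2$-truncated $2$-quasi-categories}\label{secequiv}

In this section, we assemble the preceding results into the Quillen equivalence. Note that $\tau_b$ and $N$ preserve all weak equivalences, since every $\Theta_2$-set is cofibrant and every bicategory is fibrant.

\begin{proposition}\label{counit}
The counit $\tau_bNB\lra B$ is a biequivalence for every bicategory $B$.
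\end{proposition}
\begin{proof}
For a $2$-category $A$, the composite $\tau_bN_sA\lra\tau_bNA\lra A$ is a biequivalence by Lemma \ref{mixed}, and its first factor is one by Theorem C. So the counit at $A$ is a biequivalence. A cofibrant replacement $C$ of $B$ gives strict biequivalences $B\longleftarrow C\lra LC$, and the claim follows by naturality of the counit.
\end{proof}

\begin{lemma}\label{local}
The $2$-quasi-categories that are local with respect to $\partial\Theta_2[1;3]\lra\Theta_2[1;3]$ are exactly the $2$-truncated ones.
\end{lemma}
\begin{proof}
The proper faces of $[1;3]$ are its two objects and the suspensions of the proper faces of $[3]$. So this inclusion is $\Sigma\partial\Delta[3]\lra\Sigma\Delta[3]$. Let $X$ be a $2$-quasi-category, and write $\Map$ for derived mapping spaces. The homotopy fibre of $\Map(\Sigma K,X)\lra\Map(\Sigma\emptyset,X)$ over $(x,y)$ is the derived mapping space from $\Sigma K$ to $(X,x,y)$ in bi-pointed $\Theta_2$-sets. By Lemma \ref{vlemma}(i), it is equivalent to $\Map(K,X(x,y))$, naturally in $K$. Comparing homotopy fibres, we see that $X$ is local if and only if each $X(x,y)$ is local with respect to $\partial\Delta[3]\lra\Delta[3]$. Now apply \S\ref{joyal}(c).
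\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Theorem \ref{image}. The localisation exists because Ara's model structure is left proper and combinatorial, and Lemma \ref{local} identifies its fibrant objects. A Quillen adjunction descends to a Bousfield localisation when its right adjoint sends fibrant objects to local ones \cite[Proposition A.13]{CL}. This applies to \eqref{adj}, since each $NB$ is $2$-truncated. The derived right adjoint is fully faithful by Proposition \ref{counit}, and essentially surjective by Theorem \ref{image}.
\end{proof}

We end by recovering the other properties of the two nerves established in \cite{Cam}. The first statement below was conjectured by Ara \cite[\S7]{Ara}.

\begin{corollary}
The strict nerve functor preserves and reflects weak equivalences. The functor $N\colon\Bicats\lra\cSet$ preserves and reflects weak equivalences and fibrations; that is, Lack's model structure is right-induced from Ara's.
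\end{corollary}
\begin{proof}
The claims about weak equivalences follow from Proposition \ref{counit} and Theorem C, and $N$ preserves fibrations by Theorem A. Suppose that $Np$ is a fibration. The strict nerves of the inclusions $[0]\lra\mathbb I$ and $[1;0]\lra\mathbb I_2$ are trivial cofibrations. So, by Lemma \ref{mixed}, $p$ has the right lifting property in $\Bicat$ against these inclusions. Normal pseudofunctors out of $\mathbb I$ and $\mathbb I_2$ are adjoint equivalences and invertible $2$-cells respectively, and every equivalence is part of an adjoint equivalence. Hence $p$ is a fibration.
\end{proof}

The last result was not used above. It goes back to Watson \cite{Wat}, and the calculation in its proof is one step of the proof in \cite[\S3]{Cam}.

\begin{proposition}
The functor $N\colon\Bicat\lra\cSet$ is fully faithful.
\end{proposition}
\begin{proof}
Every bicategory is a retract in $\Bicat$ of a $2$-category \cite[Proposition 5.7]{Cam2}, so we need only consider morphisms $u\colon NA\lra NB$ with $A$ a $2$-category. By Lemma \ref{mixed}, $u$ agrees on $N_sA$ with $NF$ for a unique $F$, and we must show that $u=NF$. An element of $NB$ is determined by its restrictions to the shapes $[0]$, $[1;0]$, $[1;1]$ and $[2;0,0]$, and the elements of $NA$ of the first three shapes are strict. An element $t$ of the fourth shape is an invertible $2$-cell $\sigma\colon gf\Rightarrow h$. Take the $2$-functor $[2;1,0]\lra A$ determined by $1_f$ and $g$, and conjugate it by $\sigma$ at the greater of the two $1$-cells $0\lra2$. The naturality axiom for the image of this element under $u$ says that $u(t)$ is the $2$-cell $F\sigma\circ\varphi_{g,f}$, which is $NF(t)$.
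\end{proof}

\end{document}
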